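\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sign}}

\begin{document}

\title{\bf On the ``two-phase behavior'' of financial markets:\\
exact peak positions and a sharp tail threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Plerou, Gopikrishnan and Stanley \cite{PGS} found that the distribution of the volume imbalance $\Omega$, at a given local noise intensity $\Sigma$, splits into two peaks above a threshold $\Sigma_c$. Potters and Bouchaud \cite{PB} attributed this to the conditioning. They postulated a joint law for the two quantities, and argued that a positive correlation between $\Omega^2$ and $\Sigma$ is enough. Later studies of data and simulations tied the effect to power-law volumes \cite{MY}, and more narrowly to tail exponents below $2$ \cite{PGS2,Jiang}. We treat here the model of independent trades rigorously, with the original definition of $\Sigma$, in the limit of many trades. We obtain $\Sigma_c$ and the position of the peaks exactly for power-law, stretched exponential and exponential volumes. We also prove that a volume density proportional to $\exp(-q^p/p)$ gives two phases \emph{if and only if $p<3/2$}. A power law is therefore not needed, and the correlation criterion turns out to be neither necessary nor sufficient.

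To fix notation, consider $N$ trades with signed volumes $x_i=\epsilon_iq_i$. The signs $\epsilon_i=\pm1$ are fair, the volumes $q_i>0$ have a common law of finite mean $\mu=\langle q\rangle$, and all these variables are independent. Brackets denote averages over this law. The two observables are:
\[
m=\frac{\Omega}{N}=\frac1N\sum_{i=1}^N x_i,\qquad
\Sigma=\frac1N\sum_{i=1}^N|x_i-m|.
\]
As with data, we condition on $\Sigma$ lying in a bin $B=[s_1,s_2]$, with $0<s_1<s_2$ fixed. We say that the order parameter is $M(s)$ on some range of $s$ if, for every bin in that range, $|m|-M(\Sigma)\to0$ in conditional probability as $N\to\infty$. By symmetry, $M>0$ means two peaks of equal weight at $\Omega^*=\pm NM(\Sigma)$.

The result has four parts. In (B), (C) and (D), the density of $q$ is proportional to $\exp(-q^p/p)$.

\begin{itemize}
\item[(A)] \emph{Let $P(q>v)$ be regularly varying of index $-\alpha$ with $\alpha>1$, or let $-\log P(q>v)\sim cv^p$ with $c>0$ and $0<p<1$. For $s>\mu$, the order parameter is the positive solution of}
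\begin{equation}\label{eos}
s=\Psi(M),\qquad \Psi(M)=M+\langle\max(q,M)\rangle .
\end{equation}
\emph{If $q$ has a non-increasing density, then $M=0$ for $s<\mu$. Thus $\Sigma_c=\mu$, and $M\sim s-\Sigma_c$ just above threshold.}

\item[(B)] \emph{For $p=1$ (so that $\mu=1$), $M=0$ up to $\Sigma_c=2$. Beyond this point $M$ is given, in terms of a parameter $u>0$, by}
\begin{equation}\label{expo}
M=\frac{u}{1+b},\qquad s=\frac2\kappa\left(\frac{\kappa+b}{1+b}\right)^2,
\end{equation}
\emph{where $\kappa=u/(1-e^{-u})$ and $b\in(0,\frac12)$ solves $2b^2/(1-b)=u/(e^u-1)$. Just above threshold, $M\sim2(s-\Sigma_c)$.}

\item[(C)] \emph{For $1<p<3/2$, there are $\mu<s_-\le s_+<\infty$ such that $M=0$ for $s<s_-$, while for every bin above $s_+$ there is a $\delta>0$ with $P(|m|<\delta\mid\Sigma\in B)\to0$.}

\item[(D)] \emph{For $p\ge3/2$, $M=0$ for all $s>0$.}
\end{itemize}

The mechanism behind (A) is the classical one by which a single term carries a large deviation of a fat-tailed sum \cite{MN,GRR}. It has been discussed for financial data in \cite{Filiasi}, and under joint constraints on the mean and the variance in \cite{SEM}. In (B) and (C) the volumes have exponential moments and the mechanism is different.

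We first prove Eq.~(\ref{eos}), which rests on a simple identity. Write $x^\pm=\max(\pm x,0)$, and introduce the excess buy and sell volumes
\[
y_\pm=\frac1N\sum_ix_i^\pm-\frac\mu2,\qquad y=\min(y_+,y_-),
\]
so that $m=y_+-y_-$. Let $F$ be the distribution function of $x$, $F_N$ its empirical version, and $\Delta=\sup|F_N-F|$. The deviations $x_i-m$ add up to zero. For $m\ge0$ this gives:
\[
\Sigma=\frac2N\sum_i(m-x_i)^+=\mu+2y_-+2\int_0^mF_N(v)\,dv .
\]
Since $2F(v)=1+P(q\le v)$ for $v\ge0$, one has $\Psi(m)=\mu+2\int_0^mF$. The slope of $\Psi$ lies between $1$ and $2$, and equals $1$ at the origin. Treating $m<0$ by symmetry, we find that in every sample
\begin{equation}\label{id}
\big|\Sigma-\Psi(|m|)-2y\big|\le2|m|\Delta .
\end{equation}
The task is to show that $y$ is small, i.e.\ that only one side of the market carries an excess.

Take a bin with $s_1>\mu$, and numbers $0<\eta\le\delta\le1/4$. Let $G$ be the event that $\Delta\le\eta$ and $y\ge-\eta$. Its complement is exponentially unlikely in $N$, by the Dvoretzky--Kiefer--Wolfowitz bound $P(\Delta>\eta)\le Ce^{-2N\eta^2}$ \cite{DKW} and by Chernoff's bound for the lower tail of a sum of non-negative variables. On $G\cap\{\Sigma\in B\}$, Eq.~(\ref{id}) implies $|m|\le K=2s_2+1$. If moreover $y\le\delta$, it implies $\big||m|-M(\Sigma)\big|\le2(K+1)\delta$. We must therefore compare the probability of
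\[
H=G\cap\{\Sigma\in B\}\cap\{y>\delta\}
\]
with that of the bin, for fixed $\delta$ and small enough $\eta$.

For the bin, choose $M(s_1)<u_1<u_2<M(s_2)$. Suppose that one $x_j$ lies in $(u_1N,u_2N]$, while the other trades stay below $u_1N$ and obey the law of large numbers. Then $\Sigma=\Psi(x_j/N)+o(1)\in B$ by Eq.~(\ref{id}). These events are disjoint for different $j$, so that
\begin{equation}\label{low}
P(\Sigma\in B)\ge\big(\tfrac12-o(1)\big)\,N\,P(u_1N<q\le u_2N).
\end{equation}
This decays more slowly than any exponential, and the complement of $G$ is indeed negligible. For $H$, note that $y_+$ increases with each $x_i$ while $y_-$ decreases. Harris' inequality \cite{Harris} then gives
\[
P(y_+>u,\;y_->v)\le T(u)T(v),\qquad T(u)=P(y_+>u).
\]
For fixed $u>0$, it is known that $T(u)\sim\frac12NP(q>uN)$ in the regularly varying case \cite{MN}, and that $\log T(u)\sim-c(uN)^p$ in the stretched exponential case \cite{GRR}.

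In the first case, the right side of Eq.~(\ref{low}) is of order $NP(q>N)$, which tends to zero, and $P(H)\le T(\delta)^2$ is of the order of its square. In the second case, we use that on $H$
\[
\Psi(y_++y_-)=\Psi(|m|+2y)\ge\Psi(|m|)+2y\ge s_1-2K\eta,
\]
whence $y_++y_-\ge M(s_1)-2K\eta$. Rounding to a grid of mesh $\eta$, we cover $H$ by finitely many events $\{y_+>u,\,y_->v\}$ with $u,v\ge\delta$ and $u+v\ge M(s_1)-(2K+2)\eta$. The function $u^p+v^p-(u+v)^p$ increases in each variable, so it is at least $(2-2^p)\delta^p$. For small $\eta$ we get:
\[
\log P(H)\le-cN^p\Big[\big(M(s_1)-(2K+2)\eta\big)^p+(2-2^p)\delta^p-o(1)\Big].
\]
The logarithm of the bound (\ref{low}) is asymptotic to $-c(u_1N)^p$. Taking $\eta$ small and $u_1$ close to $M(s_1)$, we obtain $P(H)=o(P(\Sigma\in B))$ in this case too. This proves Eq.~(\ref{eos}).

All the remaining claims concern exponentially rare bins. From now on $x$ has a density $f$ that is even, positive and non-increasing in $|x|$. Define
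\begin{equation}\label{rate}
Z=\big\langle e^{a(x-m)^++b(m-x)^+}\big\rangle,\qquad
I(m,s)=\sup_{a,b}\Big[(a+b)\frac s2-\log Z\Big].
\end{equation}
For a fixed number $m_0$, let $A_\pm=N^{-1}\sum_i(x_i-m_0)^\pm$. The sample mean satisfies $m-m_0=A_+-A_-$ and $|A_++A_--\Sigma|\le|m-m_0|$. So $(m,\Sigma)$ is close to $(m_0,s)$ exactly when $(A_+,A_-)$, a mean of independent vectors, is close to $(s/2,s/2)$. Cram\'er's theorem in the plane holds for small neighbourhoods without any moment assumption. It shows that $(m,\Sigma)$ obeys a weak large deviation principle with rate $I$ (\cite{DZ}, Corollary 6.1.6 and Theorem 4.1.11). Large values of $m$ do not contribute: at least half of the trades lie within $2\Sigma$ of $m$, so that for any $L$
\[
P(\Sigma\le s_2,\;|m|>L)\le2^NP(q>L-2s_2)^{N/2}.
\]
In particular $I\to\infty$ as $|m|\to\infty$, uniformly over a bin. Finally $I(m,\cdot)$ is convex, and finite for $s>0$ because $f$ is positive, so it is continuous. The conditional law thus concentrates on the minimisers of $I$ in $\mathbb R\times B$, and it is enough to \emph{minimise $I(m,s)$ over $m$ at each fixed $s$}.

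For $s<\mu$ this is quickly done. By symmetry and concavity, the supremum defining $I(0,s)$ is reached at $a=b=\lambda$, and $\lambda<0$ because $s<\mu$. Since $f$ is even and unimodal, $P(|x-m|<r)\le P(|x|<r)$ for all $r$ \cite{Anderson}. For $m\ne0$, equality cannot hold for almost all $r$, since $\langle|x-m|\rangle=\langle\max(q,|m|)\rangle>\mu$. Hence $\langle e^{\lambda|x-m|}\rangle<\langle e^{\lambda|x|}\rangle$, and $I(m,s)>I(0,s)$. This completes (A), and applies to all the other cases as well.

Now let $f\propto\exp(-|x|^p/p)$ with $p\ge1$, and put $W=-f'/f=\sgn(x)|x|^{p-1}$. (For $p=1$, $W'$ is twice the Dirac mass at $0$, and $Z$ is finite for $a,b<1$.) The supremum in Eq.~(\ref{rate}) is reached at a unique $(a,b)$. Let $\E$ be the average over the corresponding tilted density
\[
\rho(x)=Z^{-1}f(x)\,e^{a(x-m)^++b(m-x)^+},
\]
for which $\E x=m$ and $\E|x-m|=s$. Shifting $x$ by $m$ in the integral $Z$ shows that $\log Z$ is twice continuously differentiable, with
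\[
\partial_m\log Z=-\E W,\qquad \partial_m^2\log Z=\Var\,W-\E W'.
\]
The mixed derivatives with $a$ and $b$ are $-\Cov(W,(x-m)^\pm)$, and the Hessian in $(a,b)$ is the covariance matrix of $(x-m)^\pm$. Differentiating Eq.~(\ref{rate}) in $m$ therefore gives:
\begin{equation}\label{hess}
I'=\E W,\qquad I''=\E W'-\min_\ell\Var(W-\ell),
\end{equation}
where $\ell$ runs over the linear combinations of $(x-m)^+$ and $(x-m)^-$.

Consider a stationary point, $\E W=0$. Set $\lambda=(a+b)/2$, $\chi=\sgn(x-m)$ and $t=\int_m^\infty\rho$. We have $\rho'=(\theta-W)\rho$ with $\theta=\lambda\chi+(a-b)/2$. Integrating this against $1$, $W$ and $x-m$, we find:
\[
at=b(1-t),\qquad \Var\,W-\E W'=\lambda\,\E[\chi W],\qquad \Cov(W,x)=1+\lambda s .
\]
In particular $a$, $b$ and $\lambda$ have the same sign. The best $\ell$ proportional to $x-m$ in Eq.~(\ref{hess}) yields
\begin{equation}\label{stab}
I''\ge\frac{(1+\lambda s)^2}{\Var\,x}-\lambda\,\E[\chi W],
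\end{equation}
with equality at $m=0$, where $|x|$ is uncorrelated with $x$ and $W$.

If the stationary point has $m>0$, one can say more by counting sign changes. First $b\ne0$, since otherwise $\rho=f$ and $m=0$. The function $\log[\rho(x)/\rho(-x)]$ equals $-2bx$ on $(0,m]$ and is affine beyond $m$. So $D(x)=\rho(x)-\rho(-x)$ starts with the sign of $-b$ and changes sign at most once on $(0,\infty)$. It must do so, at some $x_0$, because $\int_0^\infty WD=0$. For non-increasing $g$ it follows that
\[
b\int_0^\infty gWD=b\int_0^\infty\big(g-g(x_0)\big)WD\le0 .
\]
Choosing $g=1/W$ gives $b\,\E\,\sgn(x)\le0$. Choosing $g=x/W$ for $p\ge2$, or $g=-x/W$ for $p\le2$, fixes the sign of $bm$. When $\E\,\sgn(x)\le0$, we also have $s\ge\E[(x-m)\,\sgn(x)]\ge\E|x|$. Altogether, a stationary point with $m>0$ obeys:
\begin{equation}\label{signs}
\lambda<0\quad\mbox{if }p\ge2;\qquad
\lambda>0\ \mbox{ and }\ \E|x|\le s\quad\mbox{if }p\le2 .
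\end{equation}

Exponential volumes provide an example that can be solved completely. At a stationary point with $m>0$, Eq.~(\ref{signs}) gives $0<a,b<1$, and direct integration gives $Z=Z_1+Z_2$ with
\[
Z_1=\frac{(a+b)\,e^{-m}}{2(1-a)(1+b)},\qquad Z_2=\frac{e^{bm}}{1-b^2}.
\]
The condition $\partial_mZ=0$ reads $Z_1=bZ_2$. With $h=b/(1-a)$, this condition and $\partial_a\log Z=\partial_b\log Z=s/2$ become:
\[
e^{(1+b)m}=\frac{(a+b)(1-b)h}{2b^2},\qquad m=h-\frac b{1-b},\qquad s=\frac{2h}{a+b}.
\]
Put $u=(1+b)m$, $\kappa=(a+b)h=(1+b)h-b$ and $r=2b^2/(1-b)$. The three equations are then $\kappa=re^u$, $\kappa=u+r$ and $s=2h^2/\kappa$, which is Eq.~(\ref{expo}). As $u$ goes from $0$ to $\infty$, $\kappa$ increases from $1$ to $\infty$ and $b$ decreases from $1/2$ to $0$. In Eq.~(\ref{expo}),
\[
\partial_\kappa\log s=\frac{\kappa-b}{\kappa(\kappa+b)}>0,\qquad
\partial_b\log s=\frac2{\kappa+b}-\frac2{1+b}<0,
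\]
so $s$ increases strictly from $2$ to $\infty$. There is thus no positive stationary point for $s\le2$, and at most one for $s>2$. At $m=0$ one has $\lambda=1-1/s$ and $\Var\,x=2s^2$, and Eq.~(\ref{stab}) gives $I''(0)=1/s-1/2$. The minimum of $I$ is therefore at $0$ for $s\le2$, and at the points $\pm M$ of Eq.~(\ref{expo}) for $s>2$. For small $u$, $s-2\sim u/3$ and $M\sim2u/3$. This proves (B).

We turn to (C), where the value $3/2$ appears. A large $\Sigma$ can be produced by equal numbers of buys and sells of the same size, or by a minority of large trades facing a majority of smaller ones. To compare the two, let $k=1/(p-1)$ and $\varphi(t)=t(1-t)[t^k+(1-t)^k]$. Let $z$ equal $(1-t)^k/(2\varphi)$ with probability $t$, and $-t^k/(2\varphi)$ otherwise. (Two-point laws are also the extremisers of the sharp centring inequalities of \cite{Pinelis}.) The mean absolute deviation of $z$ is $1$, and its $p$-th absolute moment is $(2^{k+1}\varphi)^{1-p}$. For $t=(1+\tau)/2$,
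\[
2^{k+1}\varphi=1+\tfrac12(k+1)(k-2)\,\tau^2+O(\tau^4).
\]
When $p<3/2$ we have $k>2$, so we can fix $t$ such that this moment is some $\zeta<1$. Add to $sz$ an independent variable uniform on $[-1,1]$. For large $s$, the resulting law has mean absolute deviation exactly $s$, and its relative entropy with respect to $f$ is $(\zeta+o(1))s^p/p$. By Jensen's inequality applied to $Z$, this entropy bounds $I(m,s)$ from above when $m$ is the mean of that law. On the other hand, the choice $a=b=s^{p-1}$ and Laplace's method give $I(0,s)\ge(1-o(1))s^p/p$. So $m=0$ is not a minimiser once $s$ is large. The minimisers in $\mathbb R\times B$ form a compact set, which then stays away from $m=0$.

Near $s=\mu$, in contrast, all minimisers are close to $0$, since $I$ is continuous and vanishes only at $(0,\mu)$. There $I''=1/\langle q^2\rangle>0$, so the even function $I(\cdot,s)$ has $0$ as its only minimiser for $s$ close to $\mu$. Together with the case $s<\mu$, this proves (C).

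For (D), an expansion at large $s$ is not enough. We show instead that for $p\ge3/2$ and any $s$, \emph{every stationary point of $I(\cdot,s)$ has $I''>0$}. There can then be only one such point, namely $m=0$. By symmetry we take $m\ge0$, and we distinguish three cases.

If $\lambda\le0$, the claim follows from Eq.~(\ref{stab}). Indeed $\E[\chi W]=\Cov(\chi,W)$ and $1+\lambda s=\Cov(W,x)$ are both positive, because $\chi$ and $W$ increase with $x$.

If $\lambda>0$ and $p\ge2$, Eq.~(\ref{signs}) forces $m=0$. Then $1+\lambda s=\E|x|^p$, and the log-convexity of moments gives $\E|x|^p\,\E|x|\ge\E x^2\,\E|x|^{p-1}$. This says that $(1+\lambda s)/\Var\,x\ge\E|W|/s$, and Eq.~(\ref{stab}) yields $I''\ge\E|W|/s>0$.

There remains $\lambda>0$ and $3/2\le p<2$. Here $\E|x|\le s$, by Eq.~(\ref{signs}) if $m>0$ and trivially if $m=0$. We use the Brascamp--Lieb inequality \cite{BL}: a probability density $e^{-U}$ on an interval, with $U$ strictly convex, satisfies $\Var\,g\le\E[g'^2/U'']$.\footnote{The integrable singularity of $U''=W'$ at $0$ is harmless. Indeed $\Var\,g=\iint C(v,w)g'(v)g'(w)\,dv\,dw$ with $C(v,w)=\Cov(1_{x>v},1_{x>w})\ge0$, and $\int C(v,w)U''(w)\,dw=\Cov(1_{x>v},U')\le e^{-U(v)}$. The inequality follows by Cauchy--Schwarz.} It does not apply to $\rho$, whose logarithm has a convex kink at $m$. It does apply on each side of $m$, with $U''=W'$. To use it, we take
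\[
g=W-\gamma x,\qquad \gamma=\frac{\E[\chi W]}{s},\qquad 0<\gamma\le\frac{\E|W|}s .
\]
Since $\Cov(\chi,x)=s$, this choice makes $\Cov(\chi,g)=0$, so that $g$ has the same conditional mean on both sides of $m$. Its variance is then the weighted average of the two conditional variances, and
\[
\Var\,g\le\E\frac{(W'-\gamma)^2}{W'}=\E W'-2\gamma+\gamma^2\,\E\frac1{W'} .
\]
By Eq.~(\ref{hess}), $I''\ge\gamma\,(2-\gamma\,\E[1/W'])$. Both $p-1$ and $2-p$ lie in $(0,1)$, and Jensen's inequality gives:
\[
\gamma\,\E\frac1{W'}\le\frac{\E|x|^{p-1}\;\E|x|^{2-p}}{(p-1)\,s}
<\frac{\E|x|}{(p-1)\,s}\le\frac1{p-1}\le2 .
\]
Hence $I''>0$, which proves (D). The argument shows in addition that $I$ increases strictly with $|m|$, so that there is not even a secondary peak on the exponential scale.

These results can be set against the criterion of \cite{PB}. With $\Sigma$ replaced by the sample variance, the covariance with $\Omega^2$ computed there has, for independent trades, the sign of $\langle q^4\rangle-3\langle q^2\rangle^2$. A positive sign is not sufficient: for $p=3/2$ the kurtosis is $56\pi/(27\sqrt3)\approx3.76$, and (D) excludes a transition. Nor is it necessary. Mix the uniform density on $[0,1]$ with a small weight of the density $5(1+q)^{-6}$. The kurtosis is then close to $9/5$, and (A) gives a transition at $\Sigma_c=\mu$.

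Positive volume correlations, the other source proposed in \cite{PB}, are not sufficient either, even at finite $N$. Let $x_i=w\xi_i$, with independent standard Gaussians $\xi_i$ and a common, independent, non-constant scale $w>0$ with finite fourth moment. The volumes have excess kurtosis, and their squares are positively correlated at all lags. Given $w$, however, the mean of the sample is independent of the deviations $x_i-m$. So $P(\Omega|\Sigma)$ is a mixture of centred Gaussians, and is unimodal for every $N\ge2$ and every $\Sigma$.

Statements (A) to (D) concern independent trades and the limit $N\to\infty$ at fixed $\Sigma$. For $1<p<3/2$, we have not shown that one can take $s_-=s_+$, nor determined the order of the transition. A bin above threshold has probability at least of order $NP(q>N)$ for power-law volumes, whereas reaching the threshold for exponential volumes costs $I(0,2)=1-\log2$ per trade. This is a plausible reason why simulations have seen two peaks only for the fattest tails. The central conclusion of \cite{PB}, that no interaction between traders is required, is confirmed. For power-law volumes with any $\alpha>1$, the linear growth of $\Omega^*$ reported in \cite{PGS} follows from independence alone, with a slope and a threshold fixed by Eq.~(\ref{eos}).

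\end{document}
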